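\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Geometric realization by digit expansions]{Geometric realization of substitution tilings by digit expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge and Gambaudo proved that the tiling space of a unimodular hyperbolic substitution admits a finite-to-one, homologically essential semi-conjugacy into a hyperbolic toral automorphism. We give a short elementary proof. The positions of one fixed tile near the origin, in the successive inflations of a tiling, produce a sequence of integer digits. The image of the tiling is given by the bounded solution of a linear recurrence driven by these digits. The positions can be read back from that solution, so a pigeonhole count bounds the fibers. No covering spaces, inverse limits or Smale spaces are needed.
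\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Fix finitely many polyhedra in $\R^n$, possibly labeled, and call their translates {\bf tiles}. A {\bf tiling} is a covering of $\R^n$ by tiles that have disjoint interiors and meet face to face. A {\bf substitution} $\Phi$ with expanding linear map $\Lambda$ replaces each tile $t$ by a finite set of tiles $\Phi(t)$ subdividing $\Lambda t$, in such a way that $\Phi(t+v)=\Phi(t)+\Lambda v$. Its {\bf tiling space} $\Omega$ consists of the tilings each of whose finite subsets lies in some $\Phi^k(t)$. The substitution acts on $\Omega$ tile by tile, and $\Phi(T+v)=\Phi(T)+\Lambda v$.

A {\bf patch} is a nonempty finite subset of a tiling in $\Omega$, and $B_s[T]$ is the patch of all tiles of $T$ that meet the closed ball $\bar B_s(0)$. In the topology of $\Omega$, $T^j\to T$ means that there are vectors $v_j\to0$ such that, for each $s$, $B_s[T^j-v_j]=B_s[T]$ for all large $j$.

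Our standing hypotheses are those of \cite{BG}:
\begin{itemize}
\item $\Phi$ is {\bf primitive}: for some $k$, every $\Phi^k(t)$ contains a translate of every tile. Hence, given a patch $P$, there is $k$ such that every $\Phi^k(t)$ contains a translate of $P$.
\item $\Omega$ has {\bf finite local complexity} (FLC): for each $s$ the patches $B_s[T]$ fall into finitely many translation classes. Hence, among the tiles that occur together with a given tile in tilings of $\Omega$, only finitely many meet a given bounded set.
\item $\Omega$ is {\bf non-periodic}: $T+v\ne T$ for $T\in\Omega$ and $v\ne0$.
\end{itemize}
We take from the literature only the following standard facts, which are also the starting point of \cite{BG}. The space $\Omega$ is compact and metrizable, and translation acts on it minimally, with a unique invariant probability measure $\mu$ (\cite{AP}, \cite{S1}). In particular $\Omega$ is connected, and for each patch $P$ there is $R$ such that every $T\in\Omega$ contains $P+x$ for some $|x|<R$. The map $\Phi:\Omega\to\Omega$ is a homeomorphism (\cite{S2}), and it is ergodic for $\mu$.\footnote{This is Mautner's argument. The measure $\Phi_*\mu$ is translation invariant, so it equals $\mu$. If $f\in L^2(\mu)$ is $\Phi$-invariant, then $\|f(\cdot+v)-f\|_2=\|f(\cdot+\Lambda^{-k}v)-f\|_2\to0$ as $k\to\infty$. So $f$ is translation invariant, hence constant.} Finally, the \v Cech group $H^1(\Omega;\Z)$ is the torsion-free group of homotopy classes of maps from $\Omega$ to $\T=\R/\Z$, and a map represents $0$ exactly when it lifts to a continuous real function.

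The aim of this paper is a direct proof of the geometric realization theorem of Barge and Gambaudo \cite{BG}, which maps $(\Omega,\Phi)$ finite-to-one into a hyperbolic toral automorphism. Their proof, the only one we know in this generality, writes $\Omega$ as an inverse limit of collared Anderson--Putnam complexes and lifts $\Phi$ to a non-compact abelian cover. There it corrects a map to the torus by global shadowing and describes the fibers of the result. It then proves injectivity on unstable manifolds and applies a theorem of Putnam on maps between Smale spaces.

Our proof runs as follows. Let $x_k$ be the position of a copy of one fixed tile near the origin in $\Phi^k(T)$. The differences $x_{k+1}-\Lambda x_k$ form a sequence of digits in a lattice $\Z^D$, on which $\Lambda$ acts by a hyperbolic matrix $A$. The recurrence $z_{k+1}=Az_k+(k\text{th digit})$ has one bounded solution in $\R^D$, and we set $G(T)=z_0+\Z^D$. The key observation is that a fixed linear map sends $z_k$ back to $x_k$. As the $z_k$ are uniformly bounded, $G(T)$ leaves only boundedly many possibilities for the central patch of $\Phi^{-k}(T)$, and this bounds the fibers.

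Several of the ingredients are old. Solving a hyperbolic recurrence is the linear core of the global shadowing method of Franks \cite{Fr} and Fathi \cite{Fa}, on which \cite{BG} also rests. Integer addresses for points of a tiling come from Thurston \cite{Th}, Lagarias \cite{La}, and Kenyon and Solomyak \cite{KS}; in \cite{KS}, expanding components of the address are extended to continuous functions on a single tiling. The map from a tiling space to $\R^n$ modulo return vectors is studied in \cite{AR}. Two-sided digit series with values in a torus are the arithmetic codings of Vershik, Sidorov and Schmidt (\cite{V}, \cite{SV}, \cite{Sch}). Bounding a fiber by counting central patches is familiar for Pisot and Meyer substitutions (\cite{BKw}, \cite{BK}). What we add is a way of combining these in which the count needs no Pisot or Meyer condition.

\section{Main results}

The eigenvalues of $\Lambda$ are algebraic integers (Lemma \ref{matrix}). One calls $\Phi$ {\bf unimodular} if they are all units, and {\bf hyperbolic} if none of their algebraic conjugates has modulus one.

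Write $T\approx S$ if $T$ and $S$ are joined by a finite chain of tilings in $\Omega$ in which consecutive terms share a tile containing the origin. This says precisely that $T$ and $S$ have the same image in the Anderson--Putnam complex. The group $GR(\Phi)\subset\R^n$ of {\bf generalized return vectors} is generated by the sums $v_1+\cdots+v_l$ for which there are $T_i\in\Omega$ with $T_i-v_i\approx T_{i+1}$, the indices being read modulo $l$. For an integer matrix $A$, let $F_A$ be the induced map of tori.

The following is Theorem 1 of \cite{BG}, together with the facts about $A$ that its statement presupposes.

\begin{theorem}\label{main}
Let $\Phi$ be unimodular and hyperbolic. Then $GR(\Phi)$ is free abelian of finite rank $D$, and in any basis $\Lambda$ acts on it by a hyperbolic matrix $A\in GL(D,\Z)$. There is a continuous map $G:\Omega\to\T^D$ such that:
\begin{enumerate}
\item[(i)] $G\circ\Phi=F_A\circ G$;
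\item[(ii)] for some $N\in\N$, every fiber of $G$ has at most $N$ points;
\item[(iii)] for some $r\in\N$, $\sharp G^{-1}(G(T))=r$ for $\mu$-a.e.\ $T$;
\item[(iv)] $G^*:H^1(\T^D;\Z)\to H^1(\Omega;\Z)$ is injective.
\end{enumerate}
\end{theorem}

Call a subgroup $H$ of $H^1(\Omega;\Z)$ {\bf hyperbolic} if it is finitely generated, $\Phi^*H=H$, and $\Phi^*|_H$ has no eigenvalue of modulus one. By Theorem \ref{main}, the range of $G^*$ is such a subgroup.

\begin{theorem}\label{larger}
Let $\Phi$, $G$ and $r$ be as in Theorem \ref{main}, and let $H$ be a hyperbolic subgroup of rank $D'$ containing the range of $G^*$. Let $A'$ be the transpose of the matrix of $\Phi^*|_H$ in some basis. There is a continuous $G':\Omega\to\T^{D'}$ with $G'\circ\Phi=F_{A'}\circ G'$ such that $(G')^*$ is an isomorphism from $H^1(\T^{D'};\Z)$ onto $H$. Each fiber of $G'$ lies in a fiber of $G$, and $G'$ is $\mu$-a.e.\ $r'$-to-one for some $r'\le r$.
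\end{theorem}

The sum of two hyperbolic subgroups is hyperbolic, being an equivariant quotient of their direct sum. So the maximal subgroup $H^1_{hyp}$ of \cite{BG} contains the range of $G^*$, and the case $H=H^1_{hyp}$ is Theorem 2 of \cite{BG}. We do not revisit the results of that paper on Pisot families.

The map $G$ is built in Section \ref{construction}, and both theorems are proved in Section \ref{realization}. From now on $\Phi$ is hyperbolic.

\section{Return vectors and markers}\label{markers}

Call $v$ a {\bf tile return} if some $T\in\Omega$ contains both a tile $t$ and its translate $t+v$. Let $\Gamma$ be the group generated by the tile returns. We will see in Lemma \ref{digits} that $\Gamma=GR(\Phi)$.

Choose a point in each tile, compatibly with translation. By FLC, the points of two tiles that meet in a tiling differ by one of finitely many vectors. Any two tiles of a tiling are linked by a chain of tiles, each meeting the next, so $\Gamma$ lies in the group generated by these vectors. Thus $\Gamma$ is free abelian of finite rank $D$. If $t,t+v\in T$, then $\Phi(T)$ contains $\Phi(t)$ and $\Phi(t)+\Lambda v$, so $\Lambda\Gamma\subset\Gamma$.

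Fix a basis of $\Gamma$. Let $a:\Gamma\to\Z^D$ be the coordinate map, let $L:\R^D\to\R^n$ be the linear map with $La(v)=v$, and let $A$ be the integer matrix with $a(\Lambda v)=Aa(v)$. Then $L$ is injective on $\Z^D$ and
\[
LA=\Lambda L.
\]

\begin{lemma}\label{matrix}
The eigenvalues of $\Lambda$ are algebraic integers, and each eigenvalue of $A$ is an algebraic conjugate of one of them. Hence $A$ has no eigenvalue of modulus $0$ or $1$, and $\det A=\pm1$ if $\Phi$ is unimodular.
\end{lemma}

\begin{proof}
The copies of a tile in a tiling are relatively dense, so $L$ is onto and every eigenvalue of $\Lambda$ is an eigenvalue of $A$. Let $q$ be the product of the minimal polynomials of the eigenvalues of $\Lambda$, taken with multiplicity. Then $Lq(A)=q(\Lambda)L=0$. Since $q(A)$ is an integer matrix and $L$ is injective on $\Z^D$, we get $q(A)=0$. In the unimodular case $\det A$ is therefore both a rational integer and a unit.
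\end{proof}

Next we choose a tile $\tau$ and a tiling $T_*\in\Omega$ with
\[
\tau\in T_*\cap\Phi(T_*).
\]
To find them, take any $S\in\Omega$ and $t\in S$. The tiling $\Phi(S)$ contains some translate $t+c$. Solve $w=c+\Lambda w$ and put $\tau:=t+w$ and $T_*:=S+w$.

The {\bf markers} of $T\in\Omega$ are the points of
\[
M(T):=\{x\in\R^n:\tau+x\in T\}.
\]
Fix $R$ such that every $T\in\Omega$ has a marker of norm less than $R$.

\begin{lemma}\label{digits}
Let $T,S\in\Omega$.
\begin{enumerate}
\item[(a)] If $T$ and $S$ share a tile, then $M(T)-M(S)\subset\Gamma$.
\item[(b)] If $x\in M(T)$ and $y\in M(\Phi(T))$, then $y-\Lambda x\in\Gamma$. For $|x|,|y|\le s$, this vector lies in a finite set that depends only on $s$.
\item[(c)] $\Gamma=GR(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t\in T\cap S$, $x\in M(T)$ and $y\in M(S)$. By minimality, $S$ contains a translate $\{t+v,\tau+x+v\}$ of the patch $\{t,\tau+x\}$. So $v$ and $x+v-y$ are tile returns, and $x-y\in\Gamma$.

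(b) Both $T-x$ and $T_*$ contain $\tau$, so both $\Phi(T)-\Lambda x$ and $\Phi(T_*)$ contain the patch $\Phi(\tau)$. Now $y-\Lambda x$ is a marker of the first of these tilings and $0$ is a marker of the second, so (a) applies. Finiteness follows from FLC, since $\tau+y-\Lambda x$ occurs together with the fixed patch $\Phi(\tau)$.

(c) Let $t,t+v\in T$. Translating so that $0\in t$, we have $T-v\approx T$. Hence $\Gamma\subset GR(\Phi)$. Conversely, by (a), $M(T)$ lies in a single coset $\theta(T)\in\R^n/\Gamma$, and $T\approx S$ implies $\theta(T)=\theta(S)$. So $T_i-v_i\approx T_{i+1}$ gives $\theta(T_i)-v_i=\theta(T_{i+1})$. Going once around the cycle, $v_1+\cdots+v_l\in\Gamma$.
\end{proof}

\section{From markers to points of the torus}\label{construction}

We recall the basic property of hyperbolic matrices.

\begin{lemma}\label{linear}
Let $B$ be a real square matrix with no eigenvalue of modulus $0$ or $1$. For each bounded sequence of vectors $(b_k)_{k\in\Z}$, the recurrence $z_{k+1}=Bz_k+b_k$ has exactly one bounded solution. It satisfies $|z_0|\le C\sup_k|b_k|$, with $C$ depending only on $B$. Moreover, $z_0$ is continuous under termwise convergence of uniformly bounded sequences $(b_k)$.
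\end{lemma}

\begin{proof}
Write $b=b^-+b^+$ for the splitting along the contracting and expanding subspaces of $B$. Then
\[
z_k=\sum_{j\ge1}B^{j-1}b^-_{k-j}-\sum_{j\ge0}B^{-j-1}b^+_{k+j}
\]
is a solution. The series converge geometrically, which gives the bound and the continuity. Two bounded solutions differ by a bounded two-sided orbit of $B$, and such an orbit is zero.
\end{proof}

A {\bf trail} of $T\in\Omega$ is a bounded sequence $(x_k)_{k\in\Z}$ with $x_k\in M(\Phi^k(T))$. Its {\bf digits} are
\[
d_k:=a(x_{k+1}-\Lambda x_k)\in\Z^D.
\]
By Lemma \ref{digits}(b) they are defined, and they lie in a finite set that depends only on a bound for the trail. Given $x\in M(T)$, choose a trail with $x_0=x$, and let $(z_k)$ be the bounded solution of
\begin{equation}\label{rec}
z_{k+1}=Az_k+d_k.
\end{equation}
Define
\[
Z(T,x):=z_0\in\R^D,\qquad G(T):=z_0+\Z^D\in\T^D.
\]

\begin{prop}\label{Z}
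The map $Z$ is well defined and continuous on the subspace $W:=\{(T,x):x\in M(T)\}$ of $\Omega\times\R^n$. The map $G$ is well defined and continuous on $\Omega$, and $G\circ\Phi=F_A\circ G$. For $x,x'\in M(T)$:
\begin{enumerate}
\item[(a)] $Z(T,x')-Z(T,x)=a(x'-x)$;
\item[(b)] $LZ(T,x)=x$;
\item[(c)] if $|x|<R$, then $Z(T,x)\in[-K,K]^D$, where $K\in\N$ does not depend on $T$ or $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x_k)$ and $(x'_k)$ be trails of $T$. The vectors $x'_k-x_k$ are tile returns of bounded length, so by FLC the sequence $e_k:=a(x'_k-x_k)$ is bounded. Since $d'_k-d_k=e_{k+1}-Ae_k$, uniqueness in Lemma \ref{linear} gives $z'_k=z_k+e_k$. Taking $k=0$ shows that $Z$ and $G$ are well defined and proves (a).

The shifted sequence $(x_{k+1})$ is a trail of $\Phi(T)$, so
\[
G(\Phi(T))=z_1+\Z^D=Az_0+\Z^D=F_A(G(T)).
\]

For (b), apply $L$ to \eqref{rec} to get $Lz_{k+1}-x_{k+1}=\Lambda(Lz_k-x_k)$. Thus $(Lz_k-x_k)$ is a bounded orbit of the expanding map $\Lambda$, and it must vanish. For (c), use a trail bounded by $R$ and the estimate in Lemma \ref{linear}.

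It remains to check continuity. Let $(T^j,x^j)\to(T,x)$ in $W$. Fix a trail $(x_k)$ of $T$ with $x_0=x$, and a number $s$ larger than $R$, $\sup_k|x_k|$ and $\sup_j|x^j|$. For each $k$ we have $\Phi^k(T^j)\to\Phi^k(T)$. So we can choose markers $x^j_k\in M(\Phi^k(T^j))$ of norm less than $s$, with $x^j_0=x^j$ and $x^j_k\to x_k$ as $j\to\infty$. All the digits $d^j_k$ and $d_k$ lie in one finite subset of $\Z^D$, and $Ld^j_k\to Ld_k$. Hence, for each $k$, $d^j_k=d_k$ for all large $j$. By Lemma \ref{linear}, $Z(T^j,x^j)\to Z(T,x)$. Whenever $T^j\to T$, each marker of $T$ is a limit of markers of the $T^j$, so $G$ is continuous too.
\end{proof}

\section{Geometric realization}\label{realization}

\begin{proof}(of Theorem \ref{main})
The statements about $GR(\Phi)$ and $A$ were proved in Section \ref{markers}. Continuity of $G$ and (i) are part of Proposition \ref{Z}.

\smallskip
(ii) By FLC there are finitely many patches $B_{R+1}[S]$ with $\tau\in S\in\Omega$, say $\nu$ of them. Put $N:=\nu(2K+1)^D$.

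\begin{claim}\label{count}
As $T$ runs over a fiber of $G$, the patch $B_1[T]$ takes at most $N$ values.
\end{claim}

Indeed, let $G(T)=\xi$ and choose $x\in M(T)$ with $|x|<R$. By Proposition \ref{Z}(c), $Z(T,x)$ is one of the at most $(2K+1)^D$ points of the coset $\xi$ in $[-K,K]^D$. By Proposition \ref{Z}(b), this point determines $x$. There are $\nu$ possibilities for $B_{R+1}[T-x]$, and this patch together with $x$ determines $B_1[T]$. The claim follows.

Suppose now that some fiber contains distinct tilings $T_1,\dots,T_{N+1}$. Choose $s$ so that the patches $B_s[T_i]$ are distinct, and then $k$ so that $\Lambda^k\bar B_1(0)\supset\bar B_s(0)$. The patch $B_1[\Phi^{-k}(T_i)]$ determines $B_s[T_i]$, by $k$-fold substitution. So the $N+1$ patches $B_1[\Phi^{-k}(T_i)]$ are distinct. But $F_A$ is invertible, so the tilings $\Phi^{-k}(T_i)$ lie in a single fiber. This contradicts Claim \ref{count}.

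\smallskip
(iii) For $l,j\in\N$, the tilings whose fiber contains $l$ points at mutual distances at least $1/j$ form a compact set. Hence $T\mapsto\sharp G^{-1}(G(T))$ is a Borel function. It is $\Phi$-invariant because $\Phi$ and $F_A$ are bijections. By ergodicity it is a.e.\ constant, and by (ii) the constant is finite.

\smallskip
(iv) Each class in $H^1(\T^D;\Z)$ is represented by a character $\xi\mapsto\langle m,\xi\rangle$ with $m\in\Z^D$. Suppose that $G^*$ kills this class, so that $\langle m,G\rangle$ lifts to a continuous $\varphi:\Omega\to\R$. Then
\[
\psi(T,x):=\langle m,Z(T,x)\rangle-\varphi(T)
\]
is continuous and integer-valued on $W$. By continuity at $(T_*,0)$, there is a patch $P\subset T_*$ containing $\tau$ such that $\psi(S,0)=\psi(T_*,0)$ for every $S\in\Omega$ containing $P$. Since $\R^n$ is connected, $\psi(T-v,x-v)$ does not depend on $v$. Therefore
\[
\psi(T,x)=\psi(T_*,0)\quad\text{whenever }P+x\subset T.
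\]
Choose $k$ so that every $\Phi^k(t)$ contains a translate of $P$. Let $v$ be a tile return, say $t,t+v\in S$. Then $T:=\Phi^k(S)$ contains $P+x$ and $P+x+\Lambda^kv$ for some $x$. By Proposition \ref{Z}(a),
\[
0=\psi(T,x+\Lambda^kv)-\psi(T,x)=\langle m,A^ka(v)\rangle.
\]
The vectors $a(v)$ generate $\Z^D$ and $A$ is nonsingular, so $m=0$.
\end{proof}

The passage to a larger torus is the argument of Franks \cite{Fr}, carried out on $\Omega$ itself.

\begin{proof}(of Theorem \ref{larger})
Write the basis of $H$ as a column $c$, so that $\Phi^*c=A'c$. Choose $g:\Omega\to\T^{D'}$ whose coordinates represent $c$. The coordinates of $g\circ\Phi-F_{A'}\circ g$ represent $0$, so this map lifts to a continuous $b:\Omega\to\R^{D'}$. Apply Lemma \ref{linear} to $A'$ and the sequence $(b(\Phi^k(T)))$, and let $u(T)$ be the zeroth term of the solution. Then $u$ is continuous and $u\circ\Phi=A'u+b$. So $G':=g-u \pmod{\Z^{D'}}$ satisfies $G'\circ\Phi=F_{A'}\circ G'$. As $G'$ is homotopic to $g$, the map $(G')^*$ is an isomorphism onto $H$.

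The coordinates of $G$ represent $Qc$ for some integer matrix $Q$, and applying $\Phi^*$ gives $AQ=QA'$. The map $G-F_Q\circ G'$ lifts to a continuous $w:\Omega\to\R^D$. Then $w\circ\Phi-Aw$ takes values in $\Z^D$, so it equals a constant $e$, because $\Omega$ is connected. For any $T$, the sequence $(w(\Phi^k(T)))$ and the constant sequence $(I-A)^{-1}e$ are both bounded solutions of $z_{k+1}=Az_k+e$. Hence $w$ is constant, and $G'(T)$ determines $G(T)$. Thus each fiber of $G'$ lies in a fiber of $G$. The proof of Theorem \ref{main}(iii) applies to $G'$ and gives $r'$, which is then at most $r$.
\end{proof}

\begin{remark}
In constructing $G$ and proving (i)--(iv), we used unimodularity only to invert $F_A$ in (ii) and (iii). For any hyperbolic $\Phi$, the formula $\hat G(T):=(G(\Phi^{-k}(T)))_{k\ge0}$ defines a continuous semi-conjugacy into the shift homeomorphism of the solenoid $\varprojlim F_A$. Each $\Phi^{-k}$ sends a fiber of $\hat G$ into a fiber of $G$, so the proofs of (ii) and (iii) apply to $\hat G$. It is therefore at most $N$-to-one, with a.e.\ constant multiplicity. That non-unimodular results should be obtainable, by way of large compact covers, is an observation of Kwapisz reported in \cite{BG}.
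\end{remark}

\end{document}
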